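\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\core}{\operatorname{core}}

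\begin{document}

\title{Flat manifolds with a prescribed finite group of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite group $F$ we construct a Bieberbach group $\Gamma$ with
trivial centre and solvable holonomy such that $\Out(\Gamma)\cong F$. In
particular, $F$ is the full isometry group of a closed flat manifold. This
solves a problem of Szczepa\'nski. For trivial $F$ the manifold has dimension
$82$.
\end{abstract}

\section{Introduction}

A Bieberbach group of dimension $n$ is a torsion-free, discrete and cocompact
group $\Gamma$ of isometries of $\R^n$. The quotients $M=\R^n/\Gamma$ are the
closed connected flat Riemannian manifolds. The linear parts of the elements
of $\Gamma$ form a finite group, the holonomy group of $M$. If $\Gamma$ has
non-trivial centre, then $M$ has a continuous group of isometries. Otherwise,
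the group $\Aff(M)$ of affine self-equivalences of $M$ is isomorphic to
$\Out(\Gamma)$. We refer to \cite{Charlap} for these facts.

Auslander and Kuranishi \cite{AK} showed that every finite group is the
holonomy group of a closed flat manifold. Much less is known about the groups
of symmetries of these manifolds. Szczepa\'nski \cite{Sz96} characterized the
finiteness of $\Out(\Gamma)$ by means of the holonomy representation, and he
posed the following problem (see \cite{Sz06} and \cite{Lutowski}).
\begin{quote}
Which finite groups are outer automorphism groups of Bieberbach groups with
trivial centre?
\end{quote}
The hyperbolic counterpart was solved by Belolipetsky and Lubotzky \cite{BL}:
in each dimension $n\geq 2$, every finite group is the full isometry group of
a closed hyperbolic manifold.

In the flat case, even the trivial group is hard to obtain. Hiss and
Szczepa\'nski \cite{HS} found an example with $\Out(\Gamma)$ of order $2$.
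Waldm\"uller \cite{Waldmuller} then found, with a computer, an example with
$\Out(\Gamma)=1$. It has dimension $141$ and its holonomy group is the Mathieu
group $M_{11}$. Lutowski \cite{Lutowski} realized the cyclic group of order
$3$ and, using direct powers, all the symmetric groups. If torsion is allowed,
there are crystallographic groups with trivial centre and trivial outer
automorphism group in every dimension $n\geq2$ \cite{LS}. For Bieberbach
groups, to the best of our knowledge, only special families of finite groups
have been realized.

In this article we prove that all finite groups occur
(Theorem~\ref{all}). More precisely, with each graph $\Delta$ with $m$ vertices
and $\ell$ edges we associate an orientable closed flat manifold $M_\Delta$
such that
$$\dim M_\Delta=82+12m+4\ell,\qquad
\Out(\pi_1(M_\Delta))\cong\Aff(M_\Delta)\cong\Aut(\Delta).$$
Its holonomy group is solvable, of order $2^5\cdot 3^{20+2m}$. The case $m=0$
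is a flat manifold without symmetries of dimension $82$. We know of no earlier
such manifold of dimension less than $141$, nor of one with solvable holonomy.
No machine computation is needed.

Our presentation is modelled on the work of Bachiller, Ced\'o and Jespers \cite{BCJ}
on involutive set-theoretic solutions of the Yang--Baxter equation. They fix a
left brace $G$ and assemble the solutions with permutation group $G$ from coset
spaces $G/K_{i,j}$, each carrying an extra datum, where the cores of the
$K_{i,j}$ intersect trivially. Two features of their construction have analogues here.
First, further coset spaces can be added without changing $G$. Second, the
isomorphisms of solutions come from automorphisms of $G$ that permute the
$K_{i,j}$ and their data up to conjugation.

The structure group of a finite involutive non-degenerate solution is a
Bieberbach group \cite{GIVdB}, but its holonomy representation is a permutation
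representation, so its centre is not trivial. In our construction,
the datum that we attach to a subgroup is
an affine action on a torus of dimension $2$ or $3$. We borrow some known
ideas on flat manifolds. Removing torsion with lattices induced from subgroups
is classical, see \cite{Vasquez,CW}. Working with pairwise non-isomorphic
absolutely irreducible lattices with vanishing first cohomology is the strategy
of \cite{HS,Waldmuller}. Our treatment of the elements of order $3$ is a
variant of a construction in \cite{HillerSah}.

Section~2 collects the known results that we use. In Section~3 we build flat
manifolds from families of subgroups of a finite group $G$, and in Section~4
we express their symmetries in terms of $\Aut(G)$. Section~5 describes three
basic actions on small tori. In Section~6 we combine them to obtain the
manifolds $M_\Delta$, and we give some consequences and examples.

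\section{Preliminary results}

A torus is a group $T=L/\Lambda$, where $L$ is a non-zero real vector space of
finite dimension and $\Lambda$ is a full lattice in $L$. An affine isomorphism
between tori is a map $u(\xi)=\bar u(\xi)+b$, where $\bar u$ is an isomorphism
of Lie groups. We call $\bar u$ the linear part of $u$, and we use the same
symbol for the map induced on the tangent space $L$. The affine automorphisms
of $T$ form the group $\Aff(T)$.

\paragraph{Convention:} Groups act on tori by affine maps. Taking linear parts
gives the \emph{linear action} on $T$ and on $L$. Graphs are finite and simple,
and they may have no vertices.

\bigskip
The next result is standard, see \cite{Charlap}. It rests on Bieberbach's
theorem that every automorphism of a Bieberbach group is the conjugation by an
affine map of $\R^n$.

\begin{proposition}\label{standard}
Let $G$ be a finite group acting freely on a torus $X=\R^n/\Lambda$. Assume
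that the linear action on $\R^n$ is faithful and fixes no non-zero vector. Then
$M=X/G$ is a closed flat manifold with holonomy group $G$, the group
$\Gamma=\pi_1(M)$ has trivial centre, and
$$\Out(\Gamma)\cong\Aff(M)\cong\mathcal N/G,$$
where $\mathcal N$ is the normalizer of $G$ in $\Aff(X)$. If $\mathcal N$ is
finite, then $M$ has a flat metric with $\Isom(M)=\Aff(M)$.
\end{proposition}

\begin{proof}
The group $\Gamma$ consists of the lifts to $\R^n$ of the elements of $G$. It
is a Bieberbach group for any $G$-invariant inner product. By faithfulness, its
subgroup of translations is $\Lambda$ and its holonomy group is $G$. Let
$\widetilde{\mathcal N}$ be the normalizer of $\Gamma$ in the affine group of
$\R^n$. It normalizes $\Lambda$, so $\widetilde{\mathcal N}/\Lambda=\mathcal N$
and $\Aff(M)=\widetilde{\mathcal N}/\Gamma\cong\mathcal N/G$.

By Bieberbach's theorem, $\widetilde{\mathcal N}\to\Aut(\Gamma)$ is surjective.
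An element of the kernel centralizes $\Lambda$, so it is a translation, and its
vector is fixed by $G$. Thus the kernel is trivial. Hence $\Gamma$ has trivial
centre and $\Out(\Gamma)\cong\widetilde{\mathcal N}/\Gamma$. For the last
assertion, take an $\mathcal N$-invariant inner product and recall that
isometries are affine.
\end{proof}

For a finite set $E$ with at least two elements, let $T_E$ be the group of
functions $E\to\R/\Z$ modulo the constant functions. It is a torus of dimension
$|E|-1$, and $\Sym(E)$ acts linearly on it by $g\xi=\xi\circ g^{-1}$. We denote
its tangent space by $L_E$.

\begin{lemma}\label{TE}
Let $S=\Sym(E)$ with $|E|=3$, or $S=\Alt(E)$ with $|E|=4$. Then
$\End_S(L_E)=\R$, and $0$ is the only point of $T_E$ fixed by $S$.
\end{lemma}

\begin{proof}
The first assertion holds because $S$ is $2$-transitive. Suppose that the class
of $\xi\colon E\to\R/\Z$ is fixed by $S$. If $g\in S$ fixes a point of $E$,
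then the constant function $g\xi-\xi$ vanishes at that point, so $g\xi=\xi$.
Such elements generate $S$. Hence $\xi$ is $S$-invariant, and thus constant.
\end{proof}

Finally, we need Frucht's theorem \cite{Frucht}: every finite group is
isomorphic to the automorphism group of a graph.

\section{Construction of flat manifolds}

Throughout this section and the next one, $G$ is a finite group.

\begin{definition}
A \emph{block} of $G$ is a pair $(K,T)$, where $K$ is a subgroup of $G$ and $T$
is a torus with an action of $K$. Its \emph{index} is $[G:K]$. Its
\emph{kernel} is the kernel of the action of $K$ on $T$, and its \emph{linear
kernel} is the kernel of the linear action.
\end{definition}

Let $(K_i,T_i)_{i\in I}$ be a finite non-empty family of blocks. Put
$$X_i=\{s\colon G\to T_i\mid s(gk)=k^{-1}s(g)\text{ for all }g\in G,\ k\in K_i\},
\qquad X=\prod_{i\in I}X_i,$$
and let $G$ act on each $X_i$ by $(hs)(g)=s(h^{-1}g)$. Evaluation on a left
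transversal of $K_i$ containing $1$ identifies $X_i$ with a product of copies
of $T_i$, one for each coset in $G/K_i$. So $X$ is a torus whose factors are
indexed by the disjoint union of the sets $G/K_i$, and $G$ acts on it by affine
maps. If $L_i$ is the tangent space of $T_i$, then the tangent space of $X_i$
is the induced module
$$U_i=\bigoplus_{gK_i\in G/K_i}gL_i .$$

\begin{theorem}\label{construction}
Let $C_i$ be the linear kernel of $(K_i,T_i)$. Assume that
\begin{enumerate}[(i)]
\item $\bigcap_{i\in I}\core(C_i)=\{1\}$, where
$\core(C)=\bigcap_{g\in G}gCg^{-1}$;
\item each element of $G$ of prime order has a conjugate that belongs to some
$K_i$ and has no fixed point on $T_i$.
\end{enumerate}
Then $G$ acts freely on $X$ and its linear action is faithful. Thus $X/G$ is a
closed flat manifold with holonomy group $G$ and dimension
$\sum_i[G:K_i]\dim T_i$.
\end{theorem}

\begin{proof}
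The kernel of the induced module $U_i$ is $\core(C_i)$, so (i) gives the
faithfulness. The map $X\to T_i$, $s\mapsto s_i(1)$, commutes with the action
of $K_i$. Hence, by (ii), no element of prime order fixes a point of $X$, and
all the stabilizers are trivial.
\end{proof}

Observe that (i) and (ii) remain true when more blocks are added to the family.

\section{Symmetries of the manifolds}

We keep the notation of Section~3. The following conditions guarantee that a
symmetry of $X/G$ is determined by its effect on $G$.

\begin{definition}\label{rigid}
The family $(K_i,T_i)_{i\in I}$ is \emph{rigid} if the following hold.
\begin{enumerate}[(R1)]
\item For each $i$, we have $\End_{K_i}(L_i)=\R$, the linear action of $K_i$ on
$T_i$ fixes only $0$, and some element of $K_i$ acts on $T_i$ as a translation
of order greater than $2$.
\item For each $i$ there is a characteristic subgroup $N_i$ of $G$, contained
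in $K_i$, such that the summands $gL_i$ of $U_i$ are irreducible and pairwise
non-isomorphic $\R N_i$-modules. Moreover, $N_i=N_j$ whenever
$\dim U_i=\dim U_j$.
\item The $\R G$-modules $U_i$ are pairwise non-isomorphic.
\end{enumerate}
\end{definition}

Let $\mathcal A$ be the set of those $\theta\in\Aut(G)$ for which there exist a
permutation $\pi$ of $I$, elements $z_i\in G$ and affine isomorphisms
$u_i\colon T_i\to T_{\pi(i)}$ such that
\begin{equation}\label{match}
\theta(K_i)=z_iK_{\pi(i)}z_i^{-1}
\quad\text{and}\quad
u_i(k\xi)=\bigl(z_i^{-1}\theta(k)z_i\bigr)u_i(\xi),
\end{equation}
for all $i\in I$, $k\in K_i$ and $\xi\in T_i$. In this situation the blocks $i$
and $\pi(i)$ have the same index, and their tori have the same dimension.
Furthermore, $\theta$ maps the kernel and the linear kernel of the block $i$
onto the conjugates by $z_i$ of those of the block $\pi(i)$.

The next result is our analogue of the isomorphism theorem of \cite{BCJ}.

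\begin{theorem}\label{symmetries}
Let $(K_i,T_i)_{i\in I}$ be a rigid family that satisfies the hypotheses of
Theorem~\ref{construction}, and let $M=X/G$. Then $\pi_1(M)$ has trivial
centre, $\mathcal A$ is a subgroup of $\Aut(G)$ containing $\Inn(G)$, and
$$\Out(\pi_1(M))\cong\Aff(M)\cong\mathcal A/\Inn(G).$$
\end{theorem}

\begin{proof}
By (R2), a $G$-endomorphism of $U_i$ preserves $L_i$. By (R1) it is a scalar on
$L_i$, and hence on $U_i$. Thus $\End_G(U_i)=\R$ and $U_i$ is irreducible. It
is not the trivial module, again by (R1). So Proposition~\ref{standard}
applies, and it suffices to prove that conjugation
$\mathcal N\to\Aut(G)$ is injective with image $\mathcal A$.

Let $u\in\mathcal N$, and let $\theta(g)=ugu^{-1}$. Then $\bar u(U_i)$ is an
irreducible $G$-submodule of $\bigoplus_jU_j$. By (R3), there is a permutation
$\pi$ of $I$ with $\bar u(U_i)=U_{\pi(i)}$. Since
$\theta(N_i)=N_i=N_{\pi(i)}$, the space $\bar u(L_i)$ is an irreducible
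$N_{\pi(i)}$-submodule of $U_{\pi(i)}$. By (R2), it is equal to
$z_iL_{\pi(i)}$ for some $z_i\in G$. Comparing stabilizers, we get
$\theta(K_i)=z_iK_{\pi(i)}z_i^{-1}$. Moreover,
$\bar u(gL_i)=\theta(g)z_iL_{\pi(i)}$, so $\bar u$ permutes the factors of $X$.
Hence there are affine isomorphisms $u_i\colon T_i\to T_{\pi(i)}$ with
$(us)_{\pi(i)}(z_i)=u_i(s_i(1))$ for all $s\in X$. Replacing $s$ by $g^{-1}s$,
we obtain
\begin{equation}\label{formula}
(us)_{\pi(i)}(\theta(g)z_i)=u_i(s_i(g))\qquad\text{for all }g\in G,\ s\in X.
\end{equation}
For $g=k^{-1}$ with $k\in K_i$, this is the second equality of (\ref{match}).
Therefore $\theta\in\mathcal A$.

Conversely, let $\theta\in\mathcal A$, and define $us$ by (\ref{formula}). If
$k\in K_i$ and $k'=z_i^{-1}\theta(k)z_i$, then
$$(us)_{\pi(i)}(\theta(g)z_ik')=u_i(s_i(gk))
=k'^{-1}\,(us)_{\pi(i)}(\theta(g)z_i),$$
so $us\in X$. The map $u$ is an affine automorphism of $X$, and
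(\ref{formula}) shows that $uh=\theta(h)u$ for all $h\in G$. Thus the image of
$\mathcal N$ is $\mathcal A$.

Finally, suppose that $u$ centralizes $G$. Then $\pi$ is the identity by (R3),
and $\bar u$ is a scalar on each $U_i$. This scalar is $\pm1$, because $\bar u$
preserves the lattice. We may take $z_i=1$, and then $u_i(\xi)=\pm\xi+b_i$
commutes with $K_i$. As it commutes with a translation of order greater than
$2$, the sign is $+$. Then $b_i$ is fixed by the linear action of $K_i$, so
$b_i=0$. By (\ref{formula}), $u$ is the identity.
\end{proof}

In short, to obtain a prescribed group of symmetries we need a rigid family
with enough blocks to satisfy (i) and (ii), placed in $G$ so that only the
desired outer automorphisms of $G$ permute them.

\section{Basic blocks}

All our blocks come from three actions on the tori $T_{\F_3}$ and $T_{\F_4}$.
We write $\F_4=\{0,1,\omega,\omega^2\}$, $\bar z=z^2$ and
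$\Tr(z)=z+\bar z\in\F_2$. For a prime $q$ and $z\in\F_q$, the element $z/q$ of
$\R/\Z$ has the obvious meaning.

\begin{lemma}\label{plane}
Let $K=K^+\rtimes\langle t\rangle$, with $t$ of order $2$. Let
$\chi,\psi\colon K^+\to\F_3$ be linearly independent homomorphisms that change
sign under conjugation by $t$. Let $\iota\in T_{\F_3}$ be the class of
$z\mapsto z/3$. Then
$$(k\xi)(z)=\xi(z-\chi(k))+\psi(k)\iota(z)\quad(k\in K^+),
\qquad (t\xi)(z)=\xi(-z),$$
defines an action of $K$ on $T_{\F_3}$ that satisfies (R1). Its linear kernel
is $\ker\chi$ and its kernel is $\ker\chi\cap\ker\psi$.
\end{lemma}

\begin{proof}
The point $\iota$ has order $3$. It is fixed by the translations of $\F_3$, and
$t\iota=-\iota$. So the first formula is an action of $K^+$, and conjugating it
by $t$ changes the signs of $\chi(k)$ and $\psi(k)$, as required. The linear
parts form $\Sym(\F_3)$, and an element of $\ker\chi\setminus\ker\psi$ acts as
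the translation by $\pm\iota$. Now (R1) follows from Lemma~\ref{TE}, and the
two kernels can be read from the formulas.
\end{proof}

We denote the torus $T_{\F_3}$ with this action by $T(\chi,\psi)$. The other
two lemmas will take care of the involutions.

\begin{lemma}\label{tau}
For $w\in\F_4$, let $\tau(w)\in T_{\F_4}$ be the class of
$z\mapsto\Tr(\bar wz)/2$. Then $\tau$ is an injective additive map whose image
is fixed pointwise by the translations of $\F_4$. If $h$ is one of the
permutations $z\mapsto\omega z$ and $z\mapsto\bar z$, then
$h\tau(w)=\tau(hw)$.
\end{lemma}

\begin{proof}
For $w\neq0$, the function $z\mapsto\Tr(\bar wz)$ is additive and non-constant.
So translations only change it by a constant. Moreover,
$\Tr(\bar w\omega^{-1}z)=\Tr(\overline{\omega w}\,z)$ and
$\Tr(\bar w\bar z)=\Tr(wz)$.
\end{proof}

The action in the next lemma is that of the classical space group
$I\bar43d$.

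\begin{lemma}\label{glide}
There is an action of $\Sym(\F_4)$ on $T_{\F_4}$, whose linear action is the
natural one, in which the transpositions have no fixed points.
\end{lemma}

\begin{proof}
Identify the set $\F_4$ with the projective line over $\F_3$, so that
$\Sym(\F_4)=\PGL_2(\F_3)$. Let $T'$ be the set of functions
$\xi\colon\F_3^2\setminus\{0\}\to\R/\Z$ such that $\xi(-w)=\xi(w)+1/2$, modulo
constants. The difference of two such functions is a function on the projective
line. Hence the choice of an origin identifies $T'$ with $T_{\F_4}$. The group
$\GL_2(\F_3)$ acts on $T'$ by affine maps with the natural linear parts, and
$-1$ acts trivially.

Every transposition is conjugate to the image of
$g=\operatorname{diag}(1,-1)$. For each $\xi$, the function $g\xi-\xi$ takes
the value $0$ at $(1,0)$ and the value $1/2$ at $(0,1)$. So it is not constant,
and $g$ has no fixed point on $T'$.
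\end{proof}

\section{The manifold associated with a graph}

Let $\Delta$ be a graph with vertices $1,\dots,m$ and with $\ell$ edges. We
first define a group $G$, which only depends on $m$.

Let $V=\F_3^{2m+2}$, with coordinate functions $x_0,y_0,x_1,y_1,\dots,x_m,y_m$.
Let $H=V\rtimes\langle t\rangle$, where $t$ has order $2$ and acts as $-1$. The
group $H$ acts on $P=\F_4^2$: an element $v\in V$ acts as the scalar
$\omega^{x_0(v)}$, and $t(p_1,p_2)=(\bar p_1,\bar p_2)$. Put
$$Q=P\rtimes H,$$
and let $\varepsilon\colon Q\to\{\pm1\}$ be the homomorphism with kernel $PV$.
The group $Q$ acts on the set $P$, with $P$ acting by translations.

Consider the linear forms
$$\lambda_0=p_1,\quad\lambda_1=p_2,\quad\lambda_2=p_1+p_2,\quad
\lambda_3=p_1+\omega p_2,\quad\lambda_4=p_1+\omega^2p_2 .$$
Their kernels $P_0,\dots,P_4$ are the five one-dimensional subspaces of $P$.
The element $t$ normalizes $P_0,P_1,P_2$ and interchanges $P_3$ and $P_4$. Let
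$Q_j=Q$ for $j=0,1,2$, and let $Q_3=PV$. For $j\leq3$, the action of $Q_j$ on
the cosets of $P_j$ gives a homomorphism $\rho_j\colon Q_j\to\Sym(\F_4)$, with
$$\rho_j(p)z=z+\lambda_j(p),\qquad \rho_j(v)z=\omega^{x_0(v)}z,\qquad
\rho_j(t)z=\bar z\quad(j\leq2).$$
We have $\rho_j(PV)=\Alt(\F_4)$, and the sign of $\rho_j(g)$ is
$\varepsilon(g)$.

Let $B$ be the group of functions $P\to\F_3$ whose values have sum zero, and
let $B'$ be the group of functions $\F_4\to\F_3$ with the same property. They
are $Q$-modules under
$$gf=\varepsilon(g)\,f\circ g^{-1}\quad(f\in B),\qquad
gf'=f'\circ\rho_0(g)^{-1}\quad(f'\in B').$$
We define
$$A=B\oplus B',\qquad G=A\rtimes Q .$$
This is a solvable group of order $2^5\cdot3^{20+2m}$.

For $f\in B$, let $f_j(z)=\sum_{\lambda_j(p)=z}f(p)$. Each map $f\mapsto f_j$
sends $B$ onto $B'$, and
\begin{equation}\label{equiv}
(gf)_j=\varepsilon(g)\,f_j\circ\rho_j(g)^{-1}\qquad(j\leq 3,\ g\in Q_j).
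\end{equation}
The five lines through a point $p\in P$ cover every other point exactly once.
Hence
\begin{equation}\label{inversion}
\sum_{j=0}^4f_j(\lambda_j(p))=4f(p)=f(p).
\end{equation}
We shall often use the following remark.
\begin{itemize}
\item[$(*)$] If a linear form $f\mapsto\sum_zc(z)f(z)$ vanishes on all the
functions with sum zero, then $c$ is constant. So $c=0$ as soon as $c$ vanishes
at one point.
\end{itemize}

Put $G^+=APV$ and $N=A\times\ker x_0$. Since $P=[P,V]$, the subgroup $G^+$ is
generated by the $3$-elements of $G$. The quotient $G/N$ is $P\rtimes\Sym_3$,
with $\Sym_3$ acting faithfully on $P$. It has no non-trivial normal
$3$-subgroup, and $P$ is its largest normal $2$-subgroup. Therefore $G^+$, $N$
and $NP$ are characteristic in $G$.

We now list the blocks. The edges of $\Delta$ only intervene in (a).

\begin{enumerate}[(a)]
\item The blocks $(G,T(\chi,\psi))$, where linear forms on $V=G^+/AP$ are
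viewed as homomorphisms on $G^+$, and $(\chi,\psi)$ runs through the pairs
$$\begin{array}{ll}
(x_i,y_i),\ (y_i,x_i),\ (x_i+y_i,x_i),\ (x_i-y_i,x_i),&\text{for }0\leq i\leq m,\\[2pt]
(x_0+x_i,x_0),\ (y_0+y_i,y_0),&\text{for }1\leq i\leq m,\\[2pt]
(x_i+x_j,x_0),\ (y_i+y_j,y_0),&\text{for each edge }\{i,j\}.
\end{array}$$

\item The blocks $(AQ_j,T_{\F_4})$, for $j=0,1,2,3$. Put $\mu_0=p_2$ and
$\mu_1=\mu_2=\mu_3=p_1$. An element $g=ph\in Q_j$, with $p\in P$ and $h\in H$,
acts by
$$g\xi=\varepsilon(g)\,\xi\circ\rho_j(g)^{-1}+\tau(\mu_j(p)),$$
and $(f,f')\in A$ acts as the translation by $f_j/3$. Since $2\tau=0$,
Lemma~\ref{tau} shows that $ph\mapsto\tau(\mu_j(p))$ is a $1$-cocycle. Together
with (\ref{equiv}), this proves that we have an action.

\item The block $(G,T_{\F_4})$, where $Q$ acts through $\rho_0$ as in
Lemma~\ref{glide}, and $(f,f')\in A$ acts as the translation by $f'/3$.

\item The block $(K_d,T(\chi_d,\psi_d))$ of index $16$, where $K_d=AH$,
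$K_d^+=AV$ and
$$\chi_d((f,f')v)=f(0)+y_0(v),\qquad\psi_d((f,f')v)=f_1(0)+x_0(v).$$

\item The block $(K_e,T(\chi_e,\psi_e))$ of index $12$, where
$K_e=NP_0\langle t\rangle$, $K_e^+=NP_0$ and, for $v\in\ker x_0$ and
$p\in P_0$,
$$\chi_e((f,f')vp)=f_0(0)+f'(\omega)-f'(\omega^2),\qquad
\psi_e((f,f')vp)=y_0(v).$$
\end{enumerate}
The maps in (d) are homomorphisms because $V$ fixes $0\in P$ and preserves
$P_1$. Those in (e) are homomorphisms because $\rho_0$ is trivial on $P_0$ and
on $\ker x_0$. In each of (a), (d) and (e), the two homomorphisms are
independent and change sign under $t$. So Lemma~\ref{plane} applies.

The induced modules have dimension $2$ in (a), dimensions $3,3,3,6$ in (b), and
dimensions $3$, $32$ and $24$ in (c), (d) and (e). There are $4+6m+2\ell$
blocks of type (a). Thus the torus $X$ of this family has dimension
$82+12m+4\ell$.

\begin{lemma}\label{sign}
Let $\eta\in\{\pm1\}$ and $g\in G$. Suppose that the linear forms on $A$
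$$a\mapsto\chi_e(g^{-1}ag)\qquad\text{and}\qquad
(f,f')\mapsto f_0(0)+\eta\bigl(f'(\omega)-f'(\omega^2)\bigr)$$
are equal up to sign. Then $g\in K_e$ and $\eta=1$.
\end{lemma}

\begin{proof}
We may assume that $g\in Q$. Let $\gamma=\rho_0(g)$. The first form is
$$(f,f')\mapsto\varepsilon(g)f_0(\gamma0)+f'(\gamma\omega)-f'(\gamma\omega^2).$$
Applying $(*)$ to the terms in $f_0$, we get $\gamma0=0$. Now $f'(0)$ occurs in
neither form, and $(*)$ applied to the terms in $f'$ shows that $\gamma$
preserves $\{\omega,\omega^2\}$. Thus $\gamma\in\langle\rho_0(t)\rangle$. Since
$\ker\rho_0=P_0\times\ker x_0$, it follows that $g\in K_e$. Then the first form
is $\pm\chi_e$, which forces $\eta=1$.
\end{proof}

\begin{proposition}\label{hypotheses}
The family (a)--(e) is rigid and satisfies the hypotheses of
Theorem~\ref{construction}. The manifold $M_\Delta=X/G$ is orientable.
\end{proposition}

\begin{proof}
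\emph{Condition (i).} Suppose that $g$ acts trivially on all the induced
modules. The blocks (a) give $g\in AP$, and the blocks (b) with $j=0,1$ give
$g=(f,f')\in A$. The conjugates of $g$ by $P$ lie in $\ker\chi_d$, so $f=0$.
The conjugates of $g$ by $Q$ lie in $\ker\chi_e$, so $f'$ is constant. As $f'$
has sum zero, $f'=0$.

\emph{Condition (ii).} Let $g$ have order $3$, and let $v$ be its image in
$V=G^+/AP$. Suppose that $v\neq0$, and choose $i$ with
$(x_i(v),y_i(v))\neq(0,0)$. One of the four pairs in the first row of (a) for
this $i$ has $\chi(v)=0$, and then $\psi(v)\neq0$. On this block $g$ is a
non-zero translation. Suppose now that $v=0$. Then $g\in AP$, and so
$g=(f,f')\in A$. If $f'\neq0$, then $f'$ is not constant, and $g$ is a non-zero
translation on the block (c). If $f\neq0$, then some $f_j$ is non-zero by
(\ref{inversion}). Conjugating by $t$ if necessary, we may assume that
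$j\leq3$, and then $g$ is a non-zero translation on a block (b).

Let $g$ have order $2$. After conjugation, $g$ belongs to the Sylow subgroup
$P\langle t\rangle$. If $g\notin P$, then $\rho_0(g)$ is an odd involution,
that is, a transposition. So $g$ has no fixed point on the block (c). If
$g\in P$, then, conjugating by $t$ if necessary, $g\in P_j$ for some $j\leq3$.
As $\lambda_j$ and $\mu_j$ are independent, $g$ acts on the corresponding block
(b) as the translation by $\tau(\mu_j(g))\neq0$.

\emph{Rigidity.} Condition (R1) holds for (a), (d) and (e) by
Lemma~\ref{plane}. For (b) and (c), the linear parts include the natural action
of $\Alt(\F_4)$, so Lemma~\ref{TE} applies, and $A$ supplies translations of
order $3$.

For (R2), take $N_i=G$ for the blocks of index $1$. These are the blocks with
$\dim U_i\leq3$. For the block (b) with $j=3$, take $N_i=G^+$. The two summands
of its induced module are irreducible, and their kernels in $P$ are $P_3$ and
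$P_4$. For (d) and (e), take $N_i=N$. This group acts on each plane $gL_i$ by
rotations, through the non-zero homomorphism $a\mapsto\chi(g^{-1}ag)$ to
$\F_3$, where $\chi$ is $\chi_d$ or $\chi_e$. So these planes are irreducible,
and two of them are isomorphic only if their homomorphisms agree up to sign.
For (d), the restrictions to $A$ are the sixteen forms $(f,f')\mapsto f(p)$,
and no two of them are proportional, by $(*)$. For (e), apply
Lemma~\ref{sign} with $\eta=1$.

For (R3), only the modules of dimensions $2$ and $3$ have to be compared. The
forms $\chi$ in (a) are pairwise non-proportional, so the modules of dimension
$2$ have different kernels. The three modules of dimension $3$ in (b) have
kernels $P_0,P_1,P_2$ in $P$. The determinant of $t$ is $1$ on each of them,
while it is $-1$ on the module of (c).

\emph{Orientability.} The determinant of the linear action is trivial on $G^+$,
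so it is enough to compute it at $t$. On the induced modules of (a), (d) and
(e), the involution $t$ has trace $0$, because the elements outside $K^+$ act
as reflections in Lemma~\ref{plane}. These modules have total dimension
$64+12m+4\ell$, a multiple of $4$, so together they contribute $1$. The module
of dimension $6$, on which $t$ also has trace $0$, contributes $-1$. So does
the module of (c), and the remaining three modules contribute $1$.
\end{proof}

\begin{theorem}\label{graph}
The group $\pi_1(M_\Delta)$ has trivial centre, and
$$\Out(\pi_1(M_\Delta))\cong\Aff(M_\Delta)\cong\Aut(\Delta).$$
\end{theorem}

\begin{proof}
By Proposition~\ref{hypotheses} and Theorem~\ref{symmetries}, we have to prove
that $\mathcal A/\Inn(G)\cong\Aut(\Delta)$.

Let $\sigma\in\Aut(\Delta)$. Since $V$ acts on $AP$ through $x_0$, there is an
automorphism $\theta_\sigma$ of $G$ that is the identity on $A$, $P$ and $t$,
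and that permutes the pairs of coordinates $(x_i,y_i)$ of $V$ according to
$\sigma$, fixing $(x_0,y_0)$. It permutes the blocks (a) and leaves the other
blocks unchanged, so $\theta_\sigma\in\mathcal A$. Inner automorphisms act on
$G^+/AP$ as $\pm1$. Hence $\sigma\mapsto\theta_\sigma$ embeds $\Aut(\Delta)$ in
$\mathcal A/\Inn(G)$.

Now let $\theta\in\mathcal A$. We shall compose $\theta$ with inner
automorphisms until it becomes some $\theta_\sigma$.

\emph{Step 1. We may assume that $\theta$ preserves $A$, $P$ and $V$, and that
it fixes $t$.} As $P$ is a Sylow subgroup of the characteristic subgroup $NP$,
we may assume that $\theta(P)=P$. The group $P$ fixes no non-zero element of
$A$. Therefore $[N,P]=A$ and $N_G(P)=Q$, and $\theta$ preserves $A$ and $Q$. As
$V$ is a Sylow subgroup of $Q$, after a conjugation by an element of $Q$ we
also have $\theta(V)=V$. Then $\theta$ preserves $N_Q(V)=H$. A conjugation by
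an element of $H$ gives $\theta(t)=t$.

\emph{Step 2. We may also assume that $\theta$ fixes $x_0$ and $y_0$ and
preserves $P_1$.} The block (d) is the only one of index $16$. By Step~1,
$\theta(K_d)=K_d$. This subgroup is self-normalizing, since
$N_Q(H)\leq N_Q(V)=H$. So the corresponding element $z_i$ in (\ref{match})
belongs to $K_d$, and $\theta$ preserves both $\ker\chi_d$ and
$\ker\chi_d\cap\ker\psi_d$. Composing with the conjugation by $t$ if necessary,
we obtain
$$\chi_d\circ\theta=\chi_d,\qquad\psi_d\circ\theta=\alpha\psi_d+\beta\chi_d,$$
for some $\alpha,\beta\in\F_3$. Let $a=(f,f')\in A$ and write
$\theta(a)=(\tilde f,\tilde f')$. For $p\in P$ we have
$\chi_d(p^{-1}ap)=f(p)$, and hence
\begin{equation}\label{onB}
\tilde f(\theta(p))=\chi_d(\theta(p^{-1}ap))=f(p).
\end{equation}
Thus the equality $\psi_d(\theta(a))=\alpha\psi_d(a)+\beta\chi_d(a)$ reads
$$\sum_{p\in\theta^{-1}(P_1)}f(p)=\alpha\sum_{p\in P_1}f(p)+\beta f(0).$$
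At most seven of the sixteen points of $P$ occur here. By $(*)$, the
coefficients on both sides agree. So $\theta(P_1)=P_1$, $\alpha=1$ and
$\beta=0$. Restricting $\chi_d$ and $\psi_d$ to $V$, we get
$y_0\circ\theta=y_0$ and $x_0\circ\theta=x_0$.

\emph{Step 3. $\theta$ is the identity on $P$.} Since $\theta$ fixes $x_0$ and
$t$, its restriction to $P$ commutes with $\omega$ and with $t$. So it is given
by a matrix in $\GL_2(\F_2)$. The block (e) is the only one of index $12$, so
$\theta(K_e)$ is conjugate to $K_e$. The subgroup $K_e\cap NP=NP_0$ is normal
in $G$, and hence it is preserved by $\theta$. Therefore $\theta(P_0)=P_0$. As
$\theta(P_1)=P_1$ too, the matrix is diagonal, and so it is the identity.

\emph{Step 4. $\theta$ is the identity on $A$.} By (\ref{onB}) and Step~3,
$\tilde f=f$. So $\theta$ preserves $B'$ and induces the identity on $A/B'$.
Among the blocks of index $1$ with a torus of dimension $3$, only (c) has
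linear parts of determinant $-1$. Hence $\theta$ preserves the kernel of (c),
whose intersection with $A$ is $B$. It follows that $\theta$ is the identity on
$B$.

For $g\in Q$, the elements $g$ and $\theta(g)$ act in the same way on $A$. So
$\theta|_{B'}$ is an automorphism of $Q$-modules. The three non-trivial
characters $(\F_4,+)\to\{\pm1\}\subseteq\F_3$ form a basis of $B'$. They span
pairwise non-isomorphic $P$-modules, and $V$ permutes them transitively. Thus
$\theta|_{B'}$ is a scalar $\eta=\pm1$. Now $\theta$ maps $\ker\chi_e$ to one
of its conjugates. Intersecting with $A$, we see that the form
$\chi_e\circ\theta^{-1}$ on $A$ is, up to sign, $a\mapsto\chi_e(g^{-1}ag)$ for
some $g\in G$. By Lemma~\ref{sign}, $\eta=1$.

\emph{Step 5. $\theta$ comes from an automorphism of $\Delta$.} The blocks (a)
are those of index $1$ with a torus of dimension $2$, so they are permuted.
Write $\theta^*\chi=\chi\circ\theta^{-1}$ for a linear form $\chi$ on $V$. By
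the description of the kernels in Lemma~\ref{plane}, $\theta^*$ permutes the
flags $\langle\chi\rangle\subset\langle\chi,\psi\rangle$ given by the pairs in
(a). Each plane $\Pi_i=\langle x_i,y_i\rangle$ belongs to four of these flags,
and any other plane belongs to at most one. Hence
$\theta^*\Pi_i=\Pi_{\sigma(i)}$ for a permutation $\sigma$ of $\{0,\dots,m\}$,
and $\sigma(0)=0$ by Step~2.

Let $i\geq1$. The form $\theta^*(x_0+x_i)=x_0+\theta^*x_i$ is, up to sign, the
first entry of a pair in (a). The only first entries with non-zero components
in both $\Pi_0$ and $\Pi_{\sigma(i)}$ are $x_0+x_{\sigma(i)}$ and
$y_0+y_{\sigma(i)}$. Therefore $\theta^*x_i=x_{\sigma(i)}$. In the same way,
$\theta^*y_i=y_{\sigma(i)}$. If $\{i,j\}$ is an edge, then
$\theta^*(x_i+x_j)=x_{\sigma(i)}+x_{\sigma(j)}$ is a first entry up to sign, so
$\{\sigma(i),\sigma(j)\}$ is an edge. Thus $\sigma\in\Aut(\Delta)$ and
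$\theta=\theta_\sigma$.
\end{proof}

We can now answer the question stated in the introduction.

\begin{theorem}\label{all}
Let $F$ be a finite group. There exist orientable closed flat Riemannian
manifolds $M$ of arbitrarily large dimension, with solvable holonomy group,
such that $\pi_1(M)$ has trivial centre and
$$\Out(\pi_1(M))\cong\Aff(M)=\Isom(M)\cong F.$$
\end{theorem}

\begin{proof}
By Frucht's theorem, $F\cong\Aut(\Delta)$ for some graph $\Delta$. We can make
$\Delta$ arbitrarily large without changing its group. Indeed, for large $k$,
add as a new component the tree formed by three paths of lengths $1$, $2$ and
$k$ with a common end. Now take $M=M_\Delta$, and apply Theorem~\ref{graph} and
the last assertion of Proposition~\ref{standard}.
\end{proof}

The same construction has a consequence for complex varieties.

\begin{corollary}
Every finite group is the automorphism group of a smooth complex projective
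variety with trivial canonical bundle that is the quotient of an abelian
variety by a free action of a finite solvable group.
\end{corollary}

\begin{proof}
Write $M_\Delta=X/G$ with $X=\R^n/\Lambda$. Let
$\mathcal E=\mathbb C/(\Z+\Z\zeta)$ be an elliptic curve with
$\End(\mathcal E)=\Z$. The map $(\xi,\xi')\mapsto\xi+\zeta\xi'$ identifies
$X\times X$ with the abelian variety $\Lambda\otimes\mathcal E$. The
automorphisms of this variety are the pairs $(u,u')$ of elements of $\Aff(X)$
with $\bar u=\bar u'$. The group $G$ acts freely on it through
$g\mapsto(g,\bar g)$. The quotient $Z$ is smooth and projective, and its
canonical bundle is trivial because the linear parts have determinant $1$.

The subgroup $\Lambda\times\Lambda$ of translations is characteristic in the
Bieberbach group $\pi_1(Z)$. So the automorphisms of $Z$ lift to pairs $(u,u')$
that normalize $G$. For such a pair, $u\in\mathcal N$, and $u'(0)$ is fixed by
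the linear action of $G$ on $X$. The coordinates at $1$ of such a fixed point
vanish by (R1), and hence so do all its coordinates. Thus $u'=\bar u$.
Conversely, $(u,\bar u)$ normalizes $G$ for every $u\in\mathcal N$. Therefore
$\Aut(Z)\cong\mathcal N/G\cong\Aut(\Delta)$, and Frucht's theorem finishes the
proof.
\end{proof}

\begin{example}
If $\Delta$ has no vertices, then $M_\Delta$ is an orientable flat manifold of
dimension $82$, with holonomy group of order $2^5\cdot3^{20}$ and
$\Aff(M_\Delta)=1$. By a theorem of Borel (see \cite{CR}), a finite group
acting effectively on a closed aspherical manifold whose fundamental group has
trivial centre embeds in the outer automorphism group of that group. So
$M_\Delta$ has no non-trivial homeomorphism of finite order.
\end{example}

\begin{example}
The graph with $m$ vertices and no edges gives the symmetric group of degree
$m$ in dimension $82+12m$. The direct power of Waldm\"uller's manifold gives
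the same group in dimension $141m$ \cite{Lutowski}. A cycle with $m\geq3$
vertices gives the dihedral group of order $2m$ in dimension $82+16m$.
\end{example}

We do not know the least dimension of a closed flat manifold without
symmetries, and we do not claim that $82$ is optimal.

\end{document}
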